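\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Optimal Generation of High-Order Raman Sidebands in a Coherent Atomic Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine theoretically the largest efficiency with which a medium of $\Lambda$ atoms, held in a dark state by continuous-wave light, converts a probe wave into a single Raman sideband of high order $n$. Let $s$ be the ground-state splitting in units of the optical half-width. Let $X$ be the smaller of the optical depth and the number of incident photons per atomic cross section per coherence lifetime. As $n\to\infty$ at fixed $\xi=sn^2/2X$, the optimal single-pass efficiency tends to $[(1-\xi)/(1+\xi)]^{2/s}$ for $\xi<1$, and to zero otherwise. The upper bound includes all sidebands, absorption, relaxation and pump depletion, and holds for any coherence profile and any dispersion. It is attained for a weak probe by an explicit scheme with engineered dispersion. At high efficiency this scheme needs up to $\pi^2/2$ times less optical depth than a chain of optimal forward double-$\Lambda$ converters.
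\end{abstract}
\maketitle

\section{Introduction}

Atoms trapped in a dark superposition of two ground states modulate passing light at their splitting frequency $\omega_{12}$. Because the superposition is long-lived, very little power is needed to maintain it. Huss {\it et al.} \cite{huss} used this effect to generate Raman sidebands in sodium vapor with c.w. inputs as weak as 10 $\mu$W. They converted 5--7\% of the pump waves $\omega_1,\omega_2$ and 3--4\% of a probe wave $\omega_3$ into first-order sidebands, and they detected probe sidebands up to the third order. They also called for a theory of the process. It should tell how high an order can be reached, and how efficiently, with a given number of atoms and a given amount of light.

Later work bears on this question from three directions. The first concerns uniform media. Multi-order generation near resonance has been calculated in Ref.~\cite{agarwal}. Far from resonance and without dispersion, the medium is a sinusoidal phase modulator and the sideband amplitudes are Bessel functions \cite{harris,kien}. No more than 34\% of the photons then reach the first order, 19\% the third, and $0.46\,n^{-2/3}$ the $n$th \cite{landau}. The second direction is the control of phases. Zheng and Katsuragawa \cite{zheng} showed numerically that dispersive plates inside a Raman medium can steer the light into a chosen order, and a proof-of-principle experiment followed \cite{ohae}. Their model conserves photon number, so it sets no limit due to absorption. The third direction is the double-$\Lambda$ converter, which makes one frequency step with a weak probe. At large optical depth $d$ the optimal efficiency of the resonant forward converter is $1-\pi^2/d$ \cite{stef}. The backward converter gives $d^2/(d+4)^2\approx1-8/d$ \cite{liu}, and 91\% has been measured with it \cite{cheng}.

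Here we solve the optimization problem for high orders, with the losses included. Let $\gamma$ be the optical half-width, $\sigma$ the resonant cross section, $\Gamma$ the ground-state relaxation rate, and $\Phi_{\rm in}$ the total incident photon flux density. We define
\begin{equation}
\begin{gathered}
s=\omega_{12}/\gamma,\qquad M=\sigma\Phi_{\rm in}/\Gamma,\\
X=\min(d,M),\qquad \xi=sn^2/2X .
\end{gathered}
\end{equation}
Let $\eta_n$ be the fraction of probe photons that leave in order $n$. Let $\eta_n^{\rm opt}$ be its supremum over all arrangements of Sec.~II with optical depth at most $d$ and flux at most $\Phi_{\rm in}$. Our main result is that, at fixed $s>0$ and $\xi>0$,
\begin{equation}
\lim_{n\to\infty}\eta_n^{\rm opt}=
\begin{cases}
\left(\dfrac{1-\xi}{1+\xi}\right)^{2/s}, & \xi<1,\\[2mm]
0, & \xi\ge1 .
\end{cases}
\label{main}
\end{equation}
The $n$th sideband thus has a sharp threshold at $X=sn^2/2$, and its efficiency approaches unity well above this value. We also give upper and lower bounds that hold at every finite $n$.

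Related optimization problems have been studied without loss, for two-step conversion in poled crystals \cite{fan} and for time-optimal transfer along a qubit chain, where the optimum is also a moving wave packet \cite{step}. General bounds that trade optical control against absorption are known for passive structures at a single frequency \cite{budget}. To our knowledge, the optimum for an absorbing Raman ladder has not been found before. Our scheme takes the idea of distributed phase plates from Ref.~\cite{zheng}. What is new is the limit (\ref{main}) and the phase profile that reaches it. The work is entirely analytical.

\section{Theoretical setup}

The atoms have ground states $|1\rangle$ and $|2\rangle$, the second lying $\omega_{12}$ above the first, and an excited state $|3\rangle$. The optical line is homogeneously broadened. Every probe component couples to both transitions with the same cross section $\sigma$. All waves travel forward and pass the medium once. Position is measured by the optical depth $\tau=\int N\sigma\,dz$, where $N$ is the atomic density, and $0\le\tau\le d$.

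We work in the low-intensity regime, where $\Gamma$, the optical pumping rates and the light shifts are small compared with $\gamma$ and $\omega_{12}$. The excited state can then be eliminated. The ground-state density matrix $\rho(\tau)$ is stationary in the frame rotating at $\omega_{12}$, and off-resonant beats between pump and probe are dropped. No expansion in the ratio of pumping rate to $\Gamma$ is made.

Let $a_k$ be the amplitude at frequency $\omega_3+k\omega_{12}$, normalized so that $|a_k|^2$ is a photon flux density. Absorption of order $k$ from $|1\rangle$ and of order $k-1$ from $|2\rangle$ occurs with the same detuning, which in units of $\gamma$ is $\delta_k=\delta_0+ks$. We call this pair of transitions link $k$, and write
\begin{equation}
G_k=\frac{1}{1-i\delta_k}=g_k(1+i\delta_k),\qquad g_k=\frac1{1+\delta_k^2}.
\end{equation}
For an atom in the state $\psi_1|1\rangle+\psi_2|2\rangle$, link $k$ drives an excited amplitude proportional to $G_k(\psi_1a_k+\psi_2a_{k-1})$. This amplitude radiates into order $k$ with weight $\psi_1^*$ and into order $k-1$ with weight $\psi_2^*$. Averaging over atoms gives
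\begin{align}
\frac{da_k}{d\tau}={}&-\tfrac12G_k(\rho_{11}a_k+\rho_{21}a_{k-1})\nonumber\\
&-\tfrac12G_{k+1}(\rho_{22}a_k+\rho_{12}a_{k+1})
\label{field}
\end{align}
for all integers $k$. At the entrance only $a_0$ is nonzero. We treat anti-Stokes orders $n>0$. Stokes orders follow by exchanging the ground states and taking the complex conjugate.

Excited atoms return incoherently to either ground state with equal probability, and relaxation drives $\rho$ to the unpolarized state. The steady state obeys
\begin{equation}
0=-i[H,\rho]-\tfrac12\{W,\rho\}+\tfrac12S-\Gamma(\rho-\tfrac12),
\label{atom}
\end{equation}
where $S=\Tr(W\rho)$ is the photon scattering rate per atom. The Hermitian matrix $H$ contains the Raman detuning and the light shifts. The matrix $W\ge0$ describes absorption. The probe contributes $\sigma\sum_kg_k|\chi_k\rangle\langle\chi_k|$ to it, with $|\chi_k\rangle=a_k^*|1\rangle+a_{k-1}^*|2\rangle$. Any number of pump waves and their sidebands, on this or other optical lines, contribute in the same way. The total flux density $\Phi$ of all waves satisfies
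\begin{equation}
d\Phi/d\tau=-S/\sigma .
\label{flux}
\end{equation}

We allow any finite number of thin filters along the medium. A filter multiplies each spectral component by its own complex constant of modulus at most one. It represents a dispersive plate or an etalon, and cannot itself change the frequency of a photon. An arrangement is a choice of pump waves, probe power, detuning $\delta_0$ and filters. With no filters, the model is a three-level idealization of the experiment of Ref.~\cite{huss}.

\section{Results}

We begin with the amount of light needed to maintain the coherence. Put $P=2|\rho_{12}|\le1$. In every arrangement,
\begin{equation}
D\equiv\int_0^dP\,d\tau\le X .
\label{budget}
\end{equation}
To see this, let $(1\pm b)/2$ be the eigenvalues of $\rho$, so that $b\ge P$ and $\rho^2=\rho-(1-b^2)/4$. Multiplying Eq.~(\ref{atom}) by $\rho$ and taking the trace, we find
\begin{equation}
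S+\Gamma b^2=\tfrac12(1-b^2)\Tr W .
\end{equation}
Since $W\ge0$, we have $S\ge\frac12(1-b)\Tr W$, and the right-hand side is at most $(1+b)S$. Hence $S\ge\Gamma b\ge\Gamma P$. Filters cannot increase $\Phi$, so Eq.~(\ref{flux}) gives $D\le M$. The inequality $D\le d$ follows from $P\le1$.

The integrated coherence $D$ in turn limits the conversion. For every arrangement, every $n\ge1$ and every $\mu>0$,
\begin{equation}
\sum_{k\ge n}\eta_k\le\exp\Big(\mu D-2\sum_{k=1}^n\lambda_k\Big),
\label{upper}
\end{equation}
where $\lambda_k>0$ is defined for $1\le k\le n$ by
\begin{equation}
\sinh^2\lambda_k=2\mu+\mu^2(1+\delta_k^2).
\label{lambda}
\end{equation}

The proof uses exponential weights, a method familiar from heat-kernel estimates \cite{davies}. Set $\lambda_k=0$ on all other links, and define
\begin{equation}
y_k=a_k\exp\Big(\sum_{j\le k}\lambda_j\Big),\qquad Q=\sum_k|y_k|^2 .
\end{equation}
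Collecting the terms of Eq.~(\ref{field}) by links, we obtain
\begin{align}
\frac{dQ}{d\tau}=-\sum_kg_k\big[A_k&+B_k\cosh\lambda_k\cos\theta_k\nonumber\\
&-B_k\delta_k\sinh\lambda_k\sin\theta_k\big].
\end{align}
Here $A_k=\rho_{11}|y_k|^2+\rho_{22}|y_{k-1}|^2$ and $B_ke^{i\theta_k}=2\rho_{21}y_k^*y_{k-1}$ with $B_k\ge0$. Positivity of $\rho$ implies $B_k\le A_k$. By Eq.~(\ref{lambda}),
\begin{equation}
\cosh^2\lambda_k+\delta_k^2\sinh^2\lambda_k\le(1+\mu/g_k)^2 ,
\end{equation}
with equality for $1\le k\le n$. Link $k$ therefore contributes at most $g_k(B_k-A_k)+\mu B_k\le\mu B_k$ to $dQ/d\tau$. The Cauchy--Schwarz inequality gives $\sum_kB_k\le PQ$, so $dQ/d\tau\le\mu PQ$. A filter cannot increase $Q$. Thus $Q(d)\le e^{\mu D}|a_0(0)|^2$, which implies Eq.~(\ref{upper}). The argument holds for any profile $\rho(\tau)$. In particular it covers the self-consistent one, even when the probe is as strong as the pump.

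We now evaluate this bound for large $n$. Fix $u>0$ and take
\begin{equation}
\mu=\frac{8\sinh^2u}{s^2n^2}.
\label{mu}
\end{equation}
The detunings are spaced by $s$. For any $\delta_0$, the $(j+1)$th smallest of the numbers $|\delta_1|,\dots,|\delta_n|$ is therefore at least $js/2$. It follows that
\begin{align}
\sum_{k=1}^n\lambda_k&\ge\sum_{j=0}^{n-1}\operatorname{arsinh}\Bigg[\frac{4\sinh u}{sn}\sqrt{1+\frac{j^2}{n^2}\sinh^2u}\,\Bigg]\nonumber\\
&\longrightarrow\frac2s(u+\sinh u\cosh u),
\end{align}
where the limit is that of a Riemann sum. Together with Eq.~(\ref{budget}) this gives
\begin{equation}
\limsup_{n\to\infty}\ln\eta_n^{\rm opt}\le\frac4s\Big[\frac{\sinh^2u}{\xi}-\sinh u\cosh u-u\Big].
\end{equation}
For $\xi<1$ we choose $\tanh u=\xi$, and the right-hand side becomes $-(4/s)\artanh\xi$. For $\xi\ge1$ it is below $-4u/s$ for every $u$. This proves that the efficiency cannot exceed the value in Eq.~(\ref{main}).

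To reach that value we need a pump that wastes no photons. We use two resonant waves of equal amplitude forming a closed $\Lambda$ system, in which each wave couples to only one ground state. This requires a selection rule, for instance on polarization, and it prevents the pump from losing light to sidebands of its own. We first take the probe to be infinitesimally weak. Then $W=\Gamma m|+\rangle\langle+|$, where $m=\sigma\Phi/\Gamma$ and $|+\rangle=(|1\rangle+|2\rangle)/\sqrt2$, and $H=0$. Equations (\ref{atom}) and (\ref{flux}) give $\rho_{11}=\rho_{22}=1/2$, $\rho_{12}=-P/2$, and
\begin{equation}
P=\frac{m}{m+2},\qquad\frac{dm}{d\tau}=-P,\qquad m(0)=M .
\label{pump}
\end{equation}
The two pump waves remain equal and in phase. This is the known nearly linear attenuation under population trapping \cite{cpt}. It has $S=\Gamma P$, the least scattering allowed above. For $d<M$ it also gives
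\begin{equation}
1-P\le\frac{2}{M-d}.
\label{purity}
\end{equation}

The filters are chosen to leave the pump unchanged. With them, Eq.~(\ref{field}) for the orders $0\le k\le n$ can be replaced by
\begin{align}
\frac{da_k}{d\tau}=(Ka)_k\equiv{}&ih_ka_k-\tfrac14G_k(a_k-Pw_ka_{k-1})\nonumber\\
&-\tfrac14G_{k+1}(a_k-Pw_{k+1}^*a_{k+1}).
\label{control}
\end{align}
Here $h_k(\tau)$ and $w_k(\tau)$ are arbitrary bounded, piecewise continuous functions with $\operatorname{Im}h_k\ge0$ and $|w_k|\le1$. We always set $w_0=w_{n+1}=0$, which decouples all other orders.

Equation (\ref{control}) follows by the usual averaging of rapidly switched generators \cite{waugh}. Enclosing a thin slice between filters $e^{i\phi_k}$ and $e^{-i\phi_k}$ produces $w_k=e^{-i(\phi_k-\phi_{k-1})}$, and these phases can be chosen independently on each link. Every point of the unit disk is the mean of two points on the unit circle. Two half-slices followed by a filter $e^{ih_k\Delta\tau}$ therefore reproduce $K$ to first order in the thickness $\Delta\tau$. All generators are bounded, so the product over slices converges in norm to the propagator of Eq.~(\ref{control}). For each $n$, any prescribed accuracy is reached with finitely many filters. Moreover, for $\Gamma>0$ the solution of Eq.~(\ref{atom}) depends smoothly on the fields. The same accuracy therefore holds for a sufficiently small nonzero probe power.

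We can now describe the optimal scheme. It releases the probe slowly from order $0$, carries it up the ladder as a packet many orders wide, and collects it in order $n$. Such shaped release and capture is familiar from quantum state transfer \cite{cirac}. In the time domain the packet is a pulse train. Its timing is set by the phase step $x$ between adjacent orders, and at $x=0$ the pulses arrive when the atoms are dark. Absorption is proportional to $1-\cos x$, whereas the frequency drift is proportional to $\sin x$. We choose $\cos x$ on link $k$ close to the number $C_k$ below, and the packet then moves at $v_k$ orders per unit optical depth.

Let $\xi<1$, fix $u$ with $\tanh u>\xi$, and take $\mu$ from Eq.~(\ref{mu}). We place the atomic resonance in the middle of the ladder and define
\begin{equation}
\begin{gathered}
\delta_k=s\big(k-\lfloor n/2\rfloor-\tfrac12\big),\qquad C_k=\frac1{1+\mu\delta_k^2},\\
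v_k=\tfrac12C_k\sqrt{2\mu+\mu^2\delta_k^2}.
\end{gathered}
\end{equation}
Note that $C_k^2+(2v_k\delta_k)^2=1$. In the estimates below the constants depend only on $s$ and $u$. We have $s/2\le|\delta_k|=O(n)$. The $C_k$ are bounded away from zero, and the $v_k$ lie between two positive multiples of $1/n$. Both change by a relative amount $O(1/n)$ from one link to the next. The substitution $\delta=\sqrt{2/\mu}\sinh\varphi$, with $-u\le\varphi\le u$, gives $C=1/\cosh2\varphi$ and $dk/v=2\,d\varphi/(\mu sC)$. Consequently
\begin{equation}
\frac1{n^2}\sum_{k=1}^n\frac1{v_k}\to\frac s2\coth u,\qquad
\sum_{k=1}^n\frac{\mu C_k}{v_k}\to\frac{4u}s .
\label{sums}
\end{equation}

Put $\Theta=n^{11/6}$ and $\epsilon=n/\Theta=n^{-5/6}$. The center of the packet is to cross link $k$ at the depth $T_k$, where
\begin{equation}
T_1=\Theta\ln n,\qquad T_k=T_{k-1}+1/v_k .
\end{equation}
The medium ends at $d_0=T_n+\Theta\ln n$. By Eq.~(\ref{sums}), $d_0/X\to\xi\coth u<1$. The available depth is thus sufficient, and Eq.~(\ref{purity}) applied to $d_0$ gives $1-P=O(n^{-2})$.

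The intended photon distribution is $p_k=f_k-f_{k+1}$ for $0\le k\le n$, where $f_0=1$, $f_{n+1}=0$, and
\begin{equation}
f_k=\frac1{1+e^{-(\tau-T_k)/\Theta}},\qquad1\le k\le n .
\end{equation}
The $p_k$ are positive and sum to one. Write $r_k=\sqrt{p_k}$ and $J_k=df_k/d\tau=f_k(1-f_k)/\Theta$, so that $dp_k/d\tau=J_k-J_{k+1}$. For $1\le k\le n-1$ we have $p_k(\tau)=\int_0^{1/v_{k+1}}J_k(\tau-t)\,dt$. Since $|d\ln J_k/d\tau|\le1/\Theta$, this gives
\begin{equation}
p_k=\frac{J_k}{v_k}[1+O(\epsilon)]=\frac{J_{k+1}}{v_{k+1}}[1+O(\epsilon)]
\label{pk}
\end{equation}
uniformly in $\tau$. In particular $p_1=O(\epsilon)p_0$ and $p_{n-1}=O(\epsilon)p_n$.

We choose the controls so that Eq.~(\ref{control}) carries the currents $J_k$. Write $w_k=c_k-iq_k$ with real $c_k$ and $q_k$. Since $r_k>0$, there is a unique real $h_k$ that makes $(Kr)_k$ real, and we use it. Then $2r_k(Kr)_k=\alpha_k+\beta_{k+1}$, where
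\begin{align}
\alpha_k&=\tfrac12g_k[Pr_kr_{k-1}(c_k+\delta_kq_k)-p_k],\nonumber\\
\beta_k&=\tfrac12g_k[Pr_kr_{k-1}(c_k-\delta_kq_k)-p_{k-1}].
\end{align}
On the inner links $2\le k\le n-1$ we set
\begin{equation}
q_k=\frac{4J_k/g_k+p_k-p_{k-1}}{2P\delta_kr_kr_{k-1}},\qquad c_k=\sqrt{1-q_k^2}.
\label{q}
\end{equation}
Equation (\ref{pk}) shows that
\begin{equation}
q_k=2v_k\delta_k+O(\epsilon|\delta_k|/n+\epsilon/|\delta_k|).
\end{equation}
Hence $|q_k|<1$ for large $n$, and $c_k=C_k+O(\epsilon\delta_k^2/n^2+\epsilon^2)$. The choice (\ref{q}) makes $\alpha_k=J_k-\ell_k/2$ and $\beta_k=-J_k-\ell_k/2$, where the absorption on the link is
\begin{align}
\ell_k&=g_k\big[\tfrac12(r_k-r_{k-1})^2+r_kr_{k-1}(1-Pc_k)\big]\nonumber\\
&=r_kr_{k-1}\big[\mu C_k+O(\epsilon/n^2+\epsilon^2/\delta_k^2)\big].
\end{align}
The second line uses $r_k/r_{k-1}=1+O(\epsilon)$ and the identity $g_k(1-C_k)=\mu C_k(1-g_k)$.

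On the end links $k=1$ and $k=n$ we set $c_k=0$ and $q_k=2J_k/(Pg_k\delta_kr_kr_{k-1})$. There $|\delta_k|$ is of order $n$, so $q_1=O(r_1/r_0)$ and $q_n=O(r_{n-1}/r_n)$. Both are $O(\sqrt\epsilon)$ and are therefore admissible. On these links $\alpha_k=J_k-g_kp_k/2$ and $\beta_k=-J_k-g_kp_{k-1}/2$, with $g_k=O(n^{-2})$. The same expressions give $\alpha_0$ and $\beta_{n+1}$, since $J_0=J_{n+1}=0$.

Adding the contributions of adjacent links, we obtain
\begin{equation}
(Kr)_k=\frac{dr_k}{d\tau}-\tfrac12\kappa_kr_k .
\label{approx}
\end{equation}
The local absorption coefficient is $\kappa_k=O(n^{-2})$ for $k=0,1,n-1,n$. For the other orders it is
\begin{equation}
\kappa_k=\frac{\ell_k+\ell_{k+1}}{2p_k}=\mu C_k+O(\epsilon/n^2+\epsilon^2/\delta_k^2).
\label{kappa}
\end{equation}

It remains to show that the true field follows the intended one. Let $\bar\kappa(\tau)$ equal $\mu C_k$ at $\tau=T_k$, be linear between these points, and be constant before $T_1$ and after $T_n$. Its size is $O(n^{-2})$ and its slope is $O(n^{-4})$. Put $L(\tau)=\int_0^\tau\bar\kappa\,d\tau'$. By Eq.~(\ref{sums}), $L(d_0)\to4u/s$.

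We normalize $a_0(0)=1$ and compare $a$ with $e^{-L/2}r$. Initially the two differ by at most $\sqrt{2/n}$ in norm. Because $P|w_k|\le1$, each link contributes a negative semidefinite term to $K+K^\dagger$, so the propagator of $K$ is a contraction. Variation of constants in Eq.~(\ref{approx}) then gives
\begin{equation}
\big\|a-e^{-L/2}r\big\|_{\tau=d_0}\le\sqrt{\frac2n}+\frac12\int_0^{d_0}\|(\kappa-\bar\kappa)r\|\,d\tau ,
\label{duhamel}
\end{equation}
where $(\kappa-\bar\kappa)r$ has the components $(\kappa_k-\bar\kappa)r_k$.

For each of the four end orders $\int_0^{d_0}r_k\,d\tau=O(\Theta\ln n)$. They contribute $O(n^{-1/6}\ln n)$ to the integral in Eq.~(\ref{duhamel}). For each remaining order, Eq.~(\ref{pk}) gives
\begin{equation}
\int p_k\,d\tau=O(n),\qquad\int p_k(\tau-T_k)^2d\tau=O(n\Theta^2).
\end{equation}
Also $|\bar\kappa(\tau)-\mu C_k|=O(|\tau-T_k|/n^4)$. By Eq.~(\ref{kappa}) and the Cauchy--Schwarz inequality, the square of their joint contribution is at most
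\begin{align}
d_0\sum_{k=2}^{n-2}&\int p_k(\kappa_k-\bar\kappa)^2d\tau\nonumber\\
&=O(n^3)\sum_{k=2}^{n-2}\Big(\frac{\epsilon^2}{n^4}+\frac{\epsilon^4}{\delta_k^4}+\frac{\Theta^2}{n^8}\Big)\nonumber\\
&=O(\epsilon^2+n^3\epsilon^4+\Theta^2/n^4)=O(n^{-1/3}).
\end{align}
Here we used $d_0=O(n^2)$ and $\sum_k\delta_k^{-4}=O(1)$. Since $p_n(d_0)=n/(n+1)$, we conclude that
\begin{equation}
\eta_n=e^{-L(d_0)}+O(n^{-1/6}\ln n)\longrightarrow e^{-4u/s}.
\label{attain}
\end{equation}
This holds for every $u$ with $\tanh u>\xi$. Letting $\tanh u$ decrease to $\xi$ completes the proof of Eq.~(\ref{main}). All $h_k$ are real, so the scheme uses only phase filters.

For comparison with earlier schemes we write Eq.~(\ref{main}) as
\begin{equation}
-\ln\eta_n^{\rm opt}\simeq\frac{2n^2}{X}\,\frac{\artanh\xi}{\xi}.
\label{exponent}
\end{equation}
Consider a chain of $n$ ideal double-$\Lambda$ converters, each of depth $d/n$. We grant it unlimited pump light and a suitable atomic resonance at every step. Its exponent is then $\pi^2n^2/d$ for optimal forward converters \cite{stef} and $8n^2/d$ for backward ones \cite{liu}. With $X=d$, the exponent (\ref{exponent}) is smaller than both for all $\xi\le0.999$. As $\xi\to0$ it is smaller by factors of $\pi^2/2$ and $4$. This does not conflict with the two-mode bound of Ref.~\cite{stef}, because in our scheme many links act at once. For $s=35$, an efficiency of 90\% asymptotically requires $d\approx24n^2$, against $94n^2$ and $76n^2$ for the two chains.

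The condition $\xi<1$ also fixes a threshold intensity at the optical frequency $\omega$,
\begin{equation}
I_{\rm th}=\frac{\hbar\omega\,\Gamma\,\omega_{12}}{2\sigma\gamma}\,n^2 .
\end{equation}
The product $\sigma\gamma$ is set by the oscillator strength. Collisional broadening of the optical line therefore leaves this threshold unchanged, although it lowers $s$ and with it the efficiency above threshold.

Finally, we give a lower bound for low orders, where Eq.~(\ref{attain}) is not informative. Take $\delta_0>0$, keep the pump (\ref{pump}), and move the light one order at a time, as in Ref.~\cite{zheng}. In step $k$ we set $w_k=1$ and switch off all other links. We choose $h_{k-1}$ and $h_k$ so that both diagonal coefficients in Eq.~(\ref{control}) equal $-(g_{k-1}+g_k)/4$. This needs no gain, because $g_{k+1}\le g_{k-1}$. A step of depth $\tau_k$ then transfers the amplitude with the factor
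\begin{equation}
e^{-(g_{k-1}+g_k)\tau_k/4}\sinh\Big(\frac{G_k}4\int P\,d\tau\Big).
\end{equation}
We end the step when $\int P\,d\tau=2\pi(\delta_k+1/\delta_k)$. The argument of the hyperbolic sine then has imaginary part $\pi/2$, so its value has modulus at least one. The $n$ steps use $D=2\pi\sum_{k=1}^n(\delta_k+1/\delta_k)$. For $M>D$, Eq.~(\ref{pump}) gives $1/P\le1+2/(M-D)$. With $g_{k-1}/g_k\le\delta_k^2/\delta_{k-1}^2$ we obtain
\begin{equation}
-\ln\eta_n\le\pi\Big(1+\frac2{M-D}\Big)\sum_{k=1}^n\Big(\frac1{\delta_k}+\frac{\delta_k}{\delta_{k-1}^2}\Big).
\label{finite}
\end{equation}

As an illustration we take the sodium splitting and the relaxation rate $\Gamma/2\pi=3$ kHz from Ref.~\cite{huss}. We assume a pressure-broadened line with $\gamma/2\pi\approx50$ MHz and $\sigma=5\times10^{-11}$ cm$^2$. Then $s\approx35$, and one unit of $M$ corresponds to 0.13 mW/cm$^2$. For $n=3$, $s=35$, $\delta_0=52.5$ and $M=2400$ we find $D\approx2309$, and Eq.~(\ref{finite}) gives $\eta_3>0.76$. This is four times the largest third-order efficiency of a sinusoidal modulator. The pump intensity is about 0.3 W/cm$^2$, equal to that in Fig.~4 of Ref.~\cite{huss}. The required optical depth, nearly 2400, is much larger than in that experiment.

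\section{Conclusions}

We have found the optimal single-pass efficiency of high-order Raman sideband generation in a c.w. dark-state medium. Each atom must scatter photons at a rate of at least $2\Gamma|\rho_{12}|$ to remain coherent, and the integrated coherence limits how far light can climb the ladder. As a result, order $n$ requires both the optical depth and the number of photons per cross section per coherence lifetime to exceed $n^2\omega_{12}/2\gamma$. Above this threshold the optimum is given by Eq.~(\ref{main}). It is reached by a spectral wave packet and improves on both the Bessel-function limit and chains of ideal double-$\Lambda$ converters.

These results are derived for the model of Sec.~II and have not been tested experimentally. The model omits Doppler broadening, additional sublevels and radiation trapping, and it does not cover cavities or counterpropagating waves. It requires $M\Gamma\ll\gamma,\omega_{12}$, so high orders call for a long coherence lifetime. The upper bound holds for any ratio of probe to pump power. Attaining it assumes a weak probe, a closed pump transition and ideal filters, whose number we have not minimized. The convergence proved in Eq.~(\ref{attain}) is slow, and at low orders a wide gap remains between Eqs.~(\ref{upper}) and (\ref{finite}). The exact optimum at small $n$, and the optimum for a probe as strong as the pump, remain open.

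\end{document}
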